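\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algorithmic}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\profit}{\mathrm{profit}}
\newcommand{\Geometric}{\textsc{Geometric}}
\newcommand{\Lazy}{\textsc{Lazy}}
\newcommand{\Dense}{\textsc{Dense}}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{The Competitive Ratio of Online Clique Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online clique clustering, the vertices of a graph are presented one after another, each with its edges to the earlier ones. The algorithm keeps the vertices partitioned into cliques, which it may merge but never split, and earns one unit for every edge inside a cluster. The best deterministic competitive ratio was known to lie between $6$ and $15.646$.

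When the optimum is superlinear in the number of vertices, we determine the best ratio exactly. It is $\varphi^5=11.090\ldots$ for deterministic algorithms, where $\varphi$ is the golden ratio, and $\min_{\beta>1}2\beta^2\ln\beta/(\beta-1)^2=4.910\ldots$ for randomized algorithms.

When the graph is arbitrary, both lower bounds apply, and we give a deterministic algorithm with ratio $91/8=11.375$ and a randomized algorithm with ratio $6.03$. This locates the deterministic ratio to within $2.6\%$.
\end{abstract}

\section{Introduction}

The subject of this paper is online clique clustering. In clique clustering, the input is a graph whose edges join similar items. The task is to partition the vertices into cliques so that as many edges as possible lie inside clusters. It is the relative of correlation clustering \cite{BBC04} in which two dissimilar items may never share a cluster, and it arises in the analysis of gene expression data \cite{BSY99,DJLLP07}.

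Online, the vertices come one by one and their number is not announced. Each brings its edges to the vertices already present. The algorithm may merge clusters whenever their union is a clique, and it can never undo a merge. This model is due to Charikar, Chekuri, Feder and Motwani \cite{CCFM04}. Mathieu, Sankur and Schudy \cite{MSS10} applied it to correlation clustering, whose online variants remain an active topic \cite{CLMP22,DMN26,DGRWW26}.

Online clique clustering was introduced by Fabijan, Nilsson and Persson \cite{FNP13}. The offline problem is hard to approximate \cite{DJLLP07}, so the question is what the lack of information costs, and no limit is placed on computing time. The best bounds so far are those of Chrobak, D\"urr, Fabijan and Nilsson \cite{CDFN20}. Their doubling strategy has asymptotic ratio at most $15.646$ and strict ratio at most $22.641$. They proved a lower bound of $6$ for all deterministic algorithms, and of $10.927$ for their doubling approach, and left the optimal ratio open. We know of no earlier result on randomized algorithms.

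Our answer involves two constants. With $\varphi=(1+\sqrt5)/2$, they are
\[
\varphi^5=\frac{11+5\sqrt5}{2}=11.090\ldots
\qquad\text{and}\qquad
\rho=\min_{\beta>1}\frac{2\beta^2\ln\beta}{(\beta-1)^2}=4.910\ldots
\]
No deterministic algorithm has ratio below $\varphi^5$ and no randomized algorithm has ratio below $\rho$, even with an additive term $o(n^2)$ on graphs with $n$ vertices (Theorem~\ref{thm:lower}). Both ratios are attained with an additive term $O(n)$ (Theorem~\ref{thm:geometric}). This settles the problem for instances whose optimum is superlinear, which we call \emph{dense}. It also settles, on all graphs, the variant suggested in \cite{CDFN20} where a cluster of size $k$ earns $k^2/2$ (Corollary~\ref{cor:exact}).

For the original objective on arbitrary graphs, we give a deterministic algorithm with ratio $91/8$ and no additive term (Theorem~\ref{thm:lazy}), and a randomized one with asymptotic ratio $6.03$ (Theorem~\ref{thm:random}). So randomization provably helps. We also show that the strict and asymptotic deterministic ratios are equal (Theorem~\ref{thm:additive}). We do not determine the exact constants in this last setting: they lie in $[11.090,11.375]$ and in $[4.910,6.03]$ respectively.

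Our starting point is the idea behind Algorithm \Dense{} of \cite{MSS10}. It consults an offline solution only at geometrically spaced \emph{update times}, clusters the recent vertices as that solution does, and bounds the accumulated loss by a geometric sum. \Dense{} also attaches the new pieces to old clusters, using the fact that consecutive offline solutions nearly agree. The clique constraint can forbid this, and we compare consecutive solutions through a triangle inequality instead. Unlike the phases of \cite{CDFN20}, which end when the unclustered vertices offer a prescribed profit, our update times are governed by the optimum of the whole graph.

From \cite{CDFN20} we take the reuse of leftover singletons, the technique of bounding $\binom{a+b}{2}$ one cluster at a time, and the remark that the profit $k^2/2$ is easier to analyze. Shifting geometric thresholds at random is a standard device \cite{CK06}, and it leads to the same constant $\rho$ in streaming matching \cite{ELMS11}. The weighting in our randomized lower bound is in the spirit of the lower bound for online bidding \cite{CKNY08}.

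\medskip

We now fix notation. The vertices are $v_1,\ldots,v_n$ in order of arrival, and $V_t=\{v_1,\ldots,v_t\}$. A \emph{clustering} of a vertex set $S$ is a partition of $S$ into cliques. Its \emph{profit} is $\sum_C\binom{|C|}{2}$, and $\OPT(S)$ is the largest profit of a clustering of $S$. Clearly $\OPT(S)\le\OPT(T)$ when $S\subseteq T$. We write $\OPT$ for $\OPT(V_n)$.

An algorithm is any rule that, after each arrival, puts the new vertex in a singleton cluster and then performs any number of merges that produce cliques. It is \emph{$R$-competitive with additive term $a(n)$} if
\[
R\cdot\profit+a(n)\ge\OPT
\]
on every input. For a randomized algorithm the input is fixed in advance and the profit is replaced by its expectation. The ratio is \emph{strict} if $a=0$ and \emph{asymptotic} if $a$ is a constant. The best ratio means the infimum of the achievable values of $R$.

\section{Clustering Dense Graphs Online}

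\subsection{Competitiveness of \Geometric{}}

Every clustering of $S$ satisfies $\sum_C|C|^2=2\,\profit+|S|$. We define
\[
\|S\|=\sqrt{2\,\OPT(S)+|S|},
\]
which is thus the largest Euclidean norm of the vector of cluster sizes in a clustering of $S$.

The algorithm has parameters $\beta>1$ and $\xi\in[0,1)$. Let $y_j=\beta^{j+\xi}$. For $j\ge0$, the \emph{update time} $t_j$ is the first $t$ with $\|V_t\|\ge y_j$. We set $t_{-1}=0$.

\begin{algorithm}[H]
\caption{Algorithm $\Geometric_{\beta,\xi}$}
\begin{algorithmic}[1]
\FORALL{arrivals $v_t$}
  \STATE Open the cluster $\{v_t\}$.
  \FORALL{$j\ge 0$ with $t_j=t$}
    \STATE Compute an optimal clustering $\mathcal P_j$ of $V_t$.
    \STATE For each $Q\in\mathcal P_j$, merge the vertices of $Q\setminus V_{t_{j-1}}$ into one cluster.
  \ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:geometric}
Let $R=\varphi^5$ if $\beta=\varphi$ and $\xi=0$. Let $R=\rho$ if $\beta\approx3.513$ is the minimizer defining $\rho$ and $\xi$ is uniform in $[0,1)$. In both cases, the clusters of \Geometric{} satisfy
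\[
\E\sum_C|C|^2\ \ge\ \|V_n\|^2/R-3\|V_n\| .
\]
In particular, $\OPT\le R\,(\E[\profit]+2n)$.
\end{thm}

\begin{lemma}\label{lem:triangle}
Let $S$ and $T$ be disjoint and let $\mathcal P$ be an optimal clustering of $S\cup T$. Then
\[
\|S\cup T\|\le\|S\|+\Big(\sum_{Q\in\mathcal P}|Q\cap T|^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
The vector $(|Q|)_Q$ has norm $\|S\cup T\|$ and is the sum of $(|Q\cap S|)_Q$ and $(|Q\cap T|)_Q$. The first summand has norm at most $\|S\|$, because the nonempty sets $Q\cap S$ form a clustering of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
Let $s=\|V_n\|$, so that $1\le s\le n$. Let $J\ge-1$ be the largest index with $y_J\le s$. For $j\le J$, write $s_j=\|V_{t_j}\|$.

By Lemma~\ref{lem:triangle}, one arrival raises $\|V_t\|$ by at most $1$. Hence $s_j\ge y_j$ and $s_{j-1}\le y_{j-1}+1$ for $0\le j\le J$. With $\delta_j=y_j-y_{j-1}$, we get $s_j-s_{j-1}\ge\max(\delta_j-1,0)$.

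By Lemma~\ref{lem:triangle} again, the squared sizes of the clusters formed from $\mathcal P_j$ add up to at least $(s_j-s_{j-1})^2\ge\delta_j^2-2\delta_j$. Different values of $j$ involve disjoint sets of vertices. Now $\sum_{j=0}^J\delta_j\le s$, $y_{-1}<1$ and $\delta_j^2=\frac{\beta-1}{\beta+1}(y_j^2-y_{j-1}^2)$. Summing over $j$,
\[
\sum_C|C|^2\ \ge\ \frac{\beta-1}{\beta+1}\,y_J^2-1-2s\ \ge\ \frac{\beta-1}{\beta+1}\,y_J^2-3s .
\]
If $\beta=\varphi$, then $\frac{\beta-1}{\beta+1}=\varphi^{-3}$ and $y_J>s/\varphi$, which gives the deterministic bound. If $\xi$ is uniform, then $y_J=s\beta^{-\zeta}$ with $\zeta$ uniform in $[0,1)$, and
\[
\frac{\beta-1}{\beta+1}\,\E[y_J^2]=\frac{\beta-1}{\beta+1}\cdot\frac{1-\beta^{-2}}{2\ln\beta}\,s^2=\frac{(\beta-1)^2}{2\beta^2\ln\beta}\,s^2=\frac{s^2}{\rho}.
\]
The last claim follows from $\sum_C|C|^2=2\,\profit+n$, $s^2\ge2\,\OPT$ and $s\le n$.
\end{proof}

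\subsection{Bounding the optimal competitive ratio}

\begin{thm}\label{thm:lower}
Suppose that an algorithm is $R$-competitive with additive term $o(n^2)$. Then $R\ge\rho$. If the algorithm is deterministic, then $R\ge\varphi^5$.
\end{thm}

\begin{corollary}\label{cor:exact}
The best ratio is exactly $\varphi^5$ for deterministic algorithms, and exactly $\rho$ for randomized algorithms, in each of the following settings:
\begin{itemize}
\item the additive term is any function $a(n)=o(n^2)$ with $a(n)\ge23n$;
\item a cluster of size $k$ earns $k^2/2$, and the ratio is asymptotic.
\end{itemize}
\end{corollary}
\begin{proof}
The first item combines Theorems~\ref{thm:geometric} and~\ref{thm:lower}, since $2\varphi^5<23$. In the second setting the optimum is $\|V_n\|^2/2$, and $3\|V_n\|\le\epsilon\|V_n\|^2+9/(4\epsilon)$ for every $\epsilon>0$. So Theorem~\ref{thm:geometric} gives the upper bounds. The two objectives differ by exactly $n/2$, so Theorem~\ref{thm:lower} gives the lower bounds.
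\end{proof}

Both parts of Theorem~\ref{thm:lower} use one random input. It is a growing clique from which a few vertices drop out: enough to block every large cluster of the algorithm, and too few to affect the optimum.

Fix an integer $L$ and let $m$ be large. The input has $L$ \emph{rounds} of $m$ vertices each. A vertex is \emph{alive} when it arrives, and it is adjacent to exactly those earlier vertices that are alive at that moment. After each round, every living vertex dies independently with probability $m^{-1/2}$. Let $I_t$ be the input formed by the first $t$ rounds. Its distribution does not depend on the algorithm.

For a cluster $C$ that the algorithm holds at the end of $I_L$, let $x_C=|C|/m$, and let $r(C)$ be the round of the latest vertex of $C$. Below, $o(1)$ refers to $m\to\infty$ with $L$ fixed, and is uniform over all algorithms.

\begin{lemma}\label{lem:input}
For every deterministic algorithm, with probability $1-o(1)$, all $t\le L$ satisfy
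\[
\OPT(I_t)\ge\big(t^2-o(1)\big)\frac{m^2}{2}
\qquad\text{and}\qquad
\profit(I_t)\le\Big(\sum_{r(C)\le t}x_C^2+o(1)\Big)\frac{m^2}{2}.
\]
\end{lemma}
\begin{proof}
The expected number of deaths is at most $L^2m^{1/2}$. By Markov's inequality, there are at most $m^{3/4}$ deaths with probability $1-o(1)$. The living vertices form a clique, and the first inequality follows.

Call a cluster \emph{big} if it has at least $m^{3/4}$ vertices. The clustering at the end of round $t$ is chosen before the deaths that follow that round are drawn. So a big cluster of that clustering is entirely alive after those deaths with probability at most $(1-m^{-1/2})^{m^{3/4}}\le e^{-m^{1/4}}$. There are at most $L^2m^{1/4}$ big clusters over all rounds. Thus, with probability $1-o(1)$, for every $t$, each big cluster at the end of round $t$ has a vertex with no neighbor in any later round.

Such a cluster is contained in a final cluster $C$. Since $C$ is a clique, $r(C)\le t$. The big clusters of round $t$ therefore earn at most $\sum_{r(C)\le t}|C|^2/2$. The other clusters earn at most $Lm\cdot m^{3/4}=o(m^2)$.
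\end{proof}

The deterministic bound reduces to a statement about real sequences.

\begin{lemma}\label{lem:sequence}
For every $1\le R<\varphi^5$ there is an $L$ with the following property. There are no reals $p_1,\ldots,p_L\ge0$ whose sums $S_t=\sum_{i\le t}p_i$ and $Q_t=\sum_{i\le t}p_i^2$ satisfy $S_t\le t$ and $RQ_t\ge t^2$ for all $t\le L$.
\end{lemma}
\begin{proof}
Fix $R'$ with $R<R'<\varphi^5$ and let $\epsilon=1-R'/\varphi^5$. Choose $t_0\ge1$ such that $Rt^2\le R'(t-1)^2$ for all $t>t_0$. Suppose the reals exist, with $L>t_0$. The ratio $z_t=Q_t/S_t^2$ is well defined and lies in $[1/R,1]$. We show that it decays as $S_t$ grows.

Let $t>t_0$ and $g=S_t/S_{t-1}\ge1$. We have $S_t^2\le t^2\le R'Q_{t-1}$, so
\begin{equation}\label{eq:step}
g^2\le R'z_{t-1}\le R'.
\end{equation}
Using $\varphi^2=\varphi+1$, one checks the identity $g^2(g+1)-\varphi^5(g-1)=(g-\varphi)^2(g+\varphi^3)$. Its right side is nonnegative. Multiplying by $g-1$ and applying \eqref{eq:step},
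\[
(g-1)^2\le\varphi^{-5}g^2(g^2-1)\le(1-\epsilon)\,z_{t-1}(g^2-1).
\]
Also $1-g^{-2}=(g^2-1)/g^2\ge(2\ln g)/R'$. Therefore
\[
z_t=\frac{z_{t-1}+(g-1)^2}{g^2}\le z_{t-1}\big(1-\epsilon(1-g^{-2})\big)\le z_{t-1}\,g^{-2\epsilon/R'}.
\]
Multiplying over $t_0<t\le L$ gives $z_L\le(S_L/S_{t_0})^{-2\epsilon/R'}$. But $S_{t_0}\le t_0$ and $S_L\ge\sqrt{Q_L}\ge L/\sqrt R$. For $L$ large enough in terms of $R$ and $R'$, this contradicts $z_L\ge1/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Deterministic algorithms.} Suppose $R<\varphi^5$. Choose $R_1$ with $\max(R,1)<R_1<\varphi^5$, and take $L$ from Lemma~\ref{lem:sequence} applied to $R_1$. For large $m$, fix an outcome of the input for which the conclusion of Lemma~\ref{lem:input} holds. Let $p_i=\sum_{r(C)=i}x_C$.

The clusters with $r(C)\le t$ are disjoint subsets of the first $tm$ vertices, so $S_t\le t$. Moreover $Q_t\ge\sum_{r(C)\le t}x_C^2$. The algorithm is online, so its state after round $t$ is its output on $I_t$. Competitiveness on $I_t$ gives $RQ_t\ge t^2-o(1)$. For large $m$ we get $R_1Q_t\ge t^2$ for all $t\le L$, contradicting Lemma~\ref{lem:sequence}.

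\emph{Randomized algorithms.} Give the input $I_t$ the weight $w_t=(t+1)^{-2}-(t+2)^{-2}$. Fix the random bits of the algorithm and an outcome of the input. Associate with $v_i$ the interval $(1+\frac{i-1}{m},1+\frac im]$, and with a final cluster $C$ the union $X_C$ of the intervals of its vertices. The sets $X_C$ are disjoint subsets of $(1,L+1]$.

Let $r=r(C)$ and $\beta=(r+1)/(r+1-x_C)>1$. The set $X_C$ has measure $x_C$ and lies in $(1,r+1]$, so $\int_{X_C}dx/x\ge\ln\beta$. By the definition of $\rho$,
\[
x_C^2\sum_{t=r}^Lw_t\le\Big(\frac{x_C}{r+1}\Big)^2=\Big(\frac{\beta-1}{\beta}\Big)^2\le\frac{2\ln\beta}{\rho}\le\frac2\rho\int_{X_C}\frac{dx}{x}.
\]
Summing over all final clusters,
\[
\sum_{t=1}^Lw_t\sum_{r(C)\le t}x_C^2\le\frac2\rho\ln(L+1).
\]
When the conclusion of Lemma~\ref{lem:input} fails, the profit is still at most $L^2m^2$. Averaging over the input and the random bits, we obtain
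\[
\sum_tw_t\,\E[\profit(I_t)]\le\Big(\frac2\rho\ln(L+1)+o(1)\Big)\frac{m^2}{2},
\qquad
\sum_tw_t\,\E[\OPT(I_t)]\ge\Big(\sum_tw_tt^2-o(1)\Big)\frac{m^2}{2}.
\]
Competitiveness holds on every input, hence on average. Letting $m\to\infty$ gives $\frac{2R}{\rho}\ln(L+1)\ge\sum_{t\le L}w_tt^2$. Since $w_tt^2=2/t-O(1/t^2)$, the right side is $2\ln L-O(1)$. Letting $L\to\infty$ gives $R\ge\rho$.
\end{proof}

\section{Clustering Arbitrary Graphs Online}

When the cliques are small, the additive term of Theorem~\ref{thm:geometric} exceeds the optimum. The difficulty is that a new vertex adjacent to an old clique raises the optimum without necessarily giving the algorithm anything to merge. So each vertex that the algorithm spends is a liability, and the analysis must account for it.

Call a vertex \emph{used} if its cluster has at least two vertices, and \emph{free} otherwise. We write $U$ for the current set of used vertices and $A$ for the current profit.

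\subsection{Beating the doubling strategy}

\subsubsection{Designing the algorithm}

\begin{thm}\label{thm:lazy}
Algorithm \Lazy{} is deterministic and strictly $\frac{91}{8}$-competitive.
\end{thm}

The algorithm differs from \Geometric{} in two ways. It postpones each update until the optimum forces it, and it charges itself one third of a unit of profit for each vertex that it uses. Let
\[
h(0)=h(1)=0,\qquad h(k)=3\tbinom k2-k\quad\text{for }k\ge2 .
\]
A \emph{batch} in a vertex set $F$ is a family, possibly empty, of disjoint cliques of size at least $2$ contained in $F$. Its \emph{weight} is $\sum_Ch(|C|)$. A \emph{best batch} is one of maximum weight.

\begin{algorithm}[H]
\caption{Algorithm \Lazy}
\begin{algorithmic}[1]
\FORALL{arrivals $v_t$}
  \STATE Open the cluster $\{v_t\}$.
  \IF{$\OPT(V_t)>\frac{91}{8}A$}
    \STATE Compute a best batch in $V_t\setminus U$, and merge each of its cliques into one cluster.
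  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsubsection{Analysis: Proof of Theorem \ref{thm:lazy}}

We measure the liability by a potential. Let
\[
\tau(0)=0,\qquad\tau(1)=\tfrac7{12},\qquad\tau(k)=1\ \text{ for }k\ge2,\qquad u(k)=\tbinom k2+\tau(k).
\]
For a vertex set $S$, let $G(S)$ be the maximum of $\sum_Qu(|Q|)$ over all clusterings of $S$, and let
\[
\Phi(S)=\tfrac4{21}\,G(S)+\tfrac29\,|S| .
\]
This depends only on the subgraph induced by $S$, and $\Phi(\emptyset)=0$.

\begin{lemma}[Main lemma]\label{lem:main}
Consider a graph with vertex set $V$ and any $U\subseteq V$. Suppose that a best batch in $V\setminus U$ covers the vertex set $B$ and has profit $\Delta$. Then
\[
\tfrac17\,\OPT(V)+\Phi(U\cup B)\ \le\ \tfrac{21}{8}\,\Phi(U)+\Delta .
\]
\end{lemma}

The theorem follows quickly from this lemma, whose proof occupies Section~\ref{sec:core}.

\begin{proof}[Proof of Theorem \ref{thm:lazy}]
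We prove by induction that after every step, $\Phi(U)\le A$ and $\OPT(V_t)\le\frac{91}{8}A$. Both hold initially. If the test in line 3 fails, then $U$ and $A$ do not change and both inequalities hold.

Otherwise the algorithm moves to $U'=U\cup B$ and $A'=A+\Delta$. Since $\frac17\OPT(V_t)>\frac{13}{8}A$, Lemma~\ref{lem:main} gives
\[
\Phi(U')\le\tfrac{21}{8}A+\Delta-\tfrac{13}{8}A=A'.
\]
The set $V_t\setminus U'$ contains no edge, since adding that edge to the batch would raise its weight by $h(2)=1$. So the best batch in $V_t\setminus U'$ is empty. Applying Lemma~\ref{lem:main} to $U'$, we get $\frac17\OPT(V_t)\le\frac{13}{8}\Phi(U')\le\frac{13}{8}A'$.
\end{proof}

\subsubsection{The core of the analysis: proof of Lemma \ref{lem:main}}\label{sec:core}

The two terms on the left of Lemma~\ref{lem:main} may be attained by different clusterings. We bound them separately, one cluster at a time. In the next lemma, $a$ and $b$ stand for the numbers of vertices of a cluster inside and outside $U$.

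\begin{lemma}\label{lem:local}
For all integers $a,b\ge0$,
\begin{align}
\tbinom{a+b}{2}&\le\tfrac32u(a)+\tfrac54a+h(b),\label{eq:one}\\
u(a+b)&\le\tfrac32u(a)+\tfrac{23}{24}a+h(b)+\tfrac7{12}b.\label{eq:two}
\end{align}
\end{lemma}
\begin{proof}
Let $d=b-a/2$. Let $\chi=1$ if $b=1$ and $\chi=0$ otherwise, so that $h(b)=b(3b-5)/2+\chi$. Expanding,
\[
\tfrac32\tbinom a2+h(b)-\tbinom{a+b}{2}=d^2-\tfrac a4-2b+\chi .
\]
Hence the right side minus the left side equals, in \eqref{eq:one} and \eqref{eq:two} respectively,
\[
D_1=d(d-2)+\tfrac32\tau(a)+\chi,
\qquad
D_2=d\big(d-\tfrac{17}{12}\big)+\tfrac32\tau(a)-\tau(a+b)+\chi .
\]
Note that $d$ is a multiple of $\frac12$. The product $d(d-\frac{17}{12})$ equals $-\frac{11}{24}$ at $d=\frac12$, equals $-\frac5{12}$ at $d=1$, and is nonnegative at all other such multiples. We distinguish three cases.

First, let $a\ge2$. Then $D_1\ge-1+\frac32>0$ and $D_2\ge-\frac{11}{24}+\frac32-1>0$.

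Second, let $a=1$, so that $d=b-\frac12$ and $\frac32\tau(a)=\frac78$. Then $D_1\ge-\frac34+\frac78>0$. If $b=0$, then $D_2\ge\frac78-\frac7{12}>0$. If $b=1$, then $D_2=-\frac{11}{24}+\frac78>0$. If $b\ge2$, then $D_2\ge\frac32\cdot\frac1{12}+\frac78-1=0$.

Third, let $a=0$, so that $d=b$. If $b\le1$, then $D_1=D_2=0$. If $b\ge2$, then $D_1\ge0$ and $D_2\ge2\cdot\frac7{12}-1>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
The best batch has weight $H=3\Delta-|B|$. Let $\mathcal P$ be a clustering of any set $W$ with $U\subseteq W\subseteq V$. For $Q\in\mathcal P$, put $a_Q=|Q\cap U|$ and $b_Q=|Q\setminus U|$. The nonempty sets $Q\cap U$ form a clustering of $U$, and the sets $Q\setminus U$ of size at least $2$ form a batch in $V\setminus U$. Therefore
\[
\sum_Qa_Q=|U|,\qquad\sum_Qu(a_Q)\le G(U),\qquad\sum_Qh(b_Q)\le H .
\]
Sum \eqref{eq:one} over an optimal clustering of $V$. Sum \eqref{eq:two} over a clustering of $U\cup B$ that attains $G(U\cup B)$, for which $\sum_Qb_Q=|B|$. This yields
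\begin{align*}
\OPT(V)&\le\tfrac32G(U)+\tfrac54|U|+H,\\
G(U\cup B)&\le\tfrac32G(U)+\tfrac{23}{24}|U|+H+\tfrac7{12}|B| .
\end{align*}
We add these with weights $\frac17$ and $\frac4{21}$. The weights sum to $\frac13$, and $\frac17\cdot\frac54+\frac4{21}\cdot\frac{23}{24}=\frac{13}{36}$. Substituting the value of $H$,
\[
\tfrac17\OPT(V)+\tfrac4{21}G(U\cup B)\le\tfrac12G(U)+\tfrac{13}{36}|U|+\Delta-\tfrac29|B| .
\]
Add $\frac29(|U|+|B|)$ to both sides. The left side becomes $\frac17\OPT(V)+\Phi(U\cup B)$. The right side becomes $\frac12G(U)+\frac7{12}|U|+\Delta=\frac{21}{8}\Phi(U)+\Delta$.
\end{proof}

\subsection{Randomizing the update times}

\begin{thm}\label{thm:random}
There is a randomized algorithm with asymptotic competitive ratio at most $6.03$.
\end{thm}
\begin{proof}
Write $f_t=\OPT(V_t)$, with $f_0=0$. Draw $\xi$ uniformly from $[0,1)$, and call the numbers $32^{j+\xi}$, $j\in\mathbb Z$, \emph{thresholds}. Time $t$ is an update time if $(f_{t-1},f_t]$ contains a threshold. At an update time, the algorithm computes an optimal clustering of $V_t$ and merges the free vertices of each of its clusters.

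For all integers $a,b\ge0$,
\[
4\tbinom b2+12\tbinom a2+6a-3\tbinom{a+b}{2}=\tfrac12(b-3a)(b-3a-1)\ge0 .
\]
Consider an update at time $t$ that adds profit $\Delta$, with $U$ and $A$ taken just before it. Summing the inequality over the optimal clustering gives $3f_t\le4\Delta+12\,\OPT(U)+6|U|$. We have $|U|\le2A$ and $A\le\OPT(U)$, so $6|U|\le4A+8\,\OPT(U)$. Hence
\begin{equation}\label{eq:random}
A+\Delta\ge\tfrac34f_t-5\,\OPT(U).
\end{equation}

Assume $f_n>0$. Let $y$ be the largest threshold that is at most $f_n$, and let $t$ be the time with $y\in(f_{t-1},f_t]$. If $U$ is nonempty before the update at time $t$, let $s$ be the previous update time. Then $U\subseteq V_s$. Some threshold smaller than $y$ lies in $(f_{s-1},f_s]$, so $f_{s-1}<y/32$.

Let the cluster of $v_s$ in an optimal clustering of $V_s$ have $k$ other vertices. Then $f_s\le f_{s-1}+k$ and $\binom k2\le f_{s-1}$, so $k\le1+\sqrt{2f_{s-1}}$. Thus $\OPT(U)\le y/32+1+\sqrt y/4$, and this also holds when $U$ is empty. By \eqref{eq:random}, the final profit is at least $\frac{19}{32}y-5-\frac54\sqrt{f_n}$.

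Finally, $y=f_n32^{-\zeta}$ with $\zeta$ uniform in $[0,1)$, so $\E[y]=\frac{31}{32\ln32}f_n$. Since $\frac{32^2\ln32}{19\cdot31}<6.026$, the expected profit is at least $f_n/6.026-5-\frac54\sqrt{f_n}\ge f_n/6.03-O(1)$.
\end{proof}

\subsection{Removing small additive terms}

Strict and asymptotic ratios were bounded separately in \cite{CDFN20}. For deterministic algorithms the best values coincide, and an additive term must be linear before it can help.

\begin{thm}\label{thm:additive}
If some deterministic algorithm is $R$-competitive with additive term $o(n)$, then some deterministic algorithm is strictly $R$-competitive.
\end{thm}
\begin{proof}
Suppose that no deterministic algorithm is strictly $R$-competitive. For each $N$, there are finitely many ways for an algorithm to behave on inputs of at most $N$ vertices. By K\"onig's lemma, there is an $N$ for which none of them is strictly $R$-competitive on all such inputs. Consider the finite game in which an adversary presents vertices and the algorithm replies with merges. The adversary then has a strategy that forces $\OPT>R\cdot\profit$ after some reply, within $N$ vertices. Let $\delta>0$ be the least positive value of $x-Ry$ over integers $0\le x,y\le N^2$.

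Given any deterministic algorithm, play $M$ copies of this game with no edges between different copies. Every cluster lies within one copy. As long as some copy satisfies $\OPT\le R\cdot\profit$, present the next vertex that the strategy prescribes for that copy. Here all merges made in the copy since its previous vertex count as the algorithm's reply.

Each copy follows a legal play of the game, so none receives more than $N$ vertices. The process therefore stops, with $M\le n\le MN$. At that moment every copy satisfies $\OPT\ge R\cdot\profit+\delta$. The whole input thus has $\OPT-R\cdot\profit\ge M\delta\ge\delta n/N$. Since $M$ is arbitrary, no additive term $o(n)$ suffices.
\end{proof}

\end{document}
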